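# The annihilator ideals of the Witt ring of an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Wannemacker determined the integer polynomials annihilating all even-dimensional torsion forms over a field, under a non-vanishing hypothesis. We determine this ideal, and the annihilator ideal of the whole Witt ring, for every field of characteristic not 2. We give generating sets of least possible size and classify the ideals that occur. The method extends to several variables and to every ideal generated by Pfister forms of a fixed dimension.

## 1. Introduction

All fields have characteristic not 2. Let $W=W(F)$ be the Witt ring of $F$, $I$ its fundamental ideal, $W_t$ its torsion subgroup, and $T=I\cap W_t$. The zeroth power of any ideal is $W$. Write $v$ for the 2-adic valuation and $x_+=\max(x,0)$. We study
$$A_t(F)=\{f\in\mathbb Z[X]: f(T)=0\},\qquad A(F)=\{f\in\mathbb Z[X]: f(W)=0\}.$$
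If $F$ is real, then $\mathbb Z\subseteq W$, so $A(F)=0$.

### Previously known results

Lewis [Le] gave explicit polynomials annihilating all forms of a given dimension. Ongenae and Van Geel [OVG] conjectured generators of $A(F)$ for nonreal fields satisfying a non-vanishing condition, and proved their conjecture for level at most 16. De Wannemacker deduced the full conjecture from the following theorem.

For $r\ge1$, define $k=k(r)$ by $v((2k-2)!)<r\le v((2k)!)$, and put
$$M_r=\big(2^rX,\ \ 2^{r-v((2i)!)}X^{2i}\ (1\le i<k),\ \ X^{2k}\big).$$

**Theorem [DW].** *If $2^rW_t=0$ and $2^{r-1}T^{2k-1}\ne0$, then $A_t(F)\cap X\mathbb Z[X]=M_r$.*

The hypothesis already fails for $\mathbb Q$, $\mathbb Q_2$ and $\mathbb F_3$. The paper [DW] ends by noting that generators in the remaining cases are in general unknown.

Later, Rühl [R1, R2] studied annihilating polynomials of individual forms, namely excellent forms and forms over local and global fields. To my knowledge, [DW] remains the best general result on $A_t(F)$ and $A(F)$. This account of the later literature is from memory.

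### New results

The answer is governed by the mixed powers
$$K_n=T^{\lceil n/2\rceil}I^{\lfloor n/2\rfloor}\qquad(n\ge0),$$
that is, $W,\ T,\ TI,\ T^2I,\ T^2I^2,\dots$. For nonreal fields, $K_n=I^n$.

Let $e_n=e_n(F)$ be the least $e\ge0$ with $2^eK_n=0$, or $\infty$ if there is none. Thus a nonreal field has level $2^{e_0-1}$. A real field has $e_0=\infty$, and its height (the exponent of $W_t$) is $2^{e_1}$ when finite. Put
$$d_n=(e_n-v(n!))_+,\qquad \mathcal N=\{n\ge0:d_n<d_{n-1}\},$$
where $d_{-1}=\infty$. The sequence $(d_n)$ is non-increasing, so $\mathcal N$ is finite. As a coefficient, $2^\infty$ means $0$. Finally, put
$$q_n(X)=\prod_{i=0}^{n-1}(X-2i),\qquad (X)_n=\prod_{i=0}^{n-1}(X-i).$$

**Theorem A (all fields).** *Let $F$ be any field of characteristic not 2.*

1. $\displaystyle A_t(F)=\bigoplus_{n\ge0}\mathbb Z\cdot2^{d_n}q_n(X)$.
2. *If $F$ is nonreal, then* $\displaystyle A(F)=\bigoplus_{n\ge0}\mathbb Z\cdot 2^{d_{\lfloor n/2\rfloor}}(X)_n$.
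3. *The ideal $A_t(F)$ is generated by the $2^{d_n}q_n$ with $n\in\mathcal N$. For nonreal $F$, the ideal $A(F)$ is generated by the $2^{d_n}(X)_{2n}$ with $n\in\mathcal N$. Neither ideal can be generated by fewer than $|\mathcal N|$ elements.*

In particular, $A_t(F)$ and $(d_n)$ determine each other. For real fields, the theorem becomes false if $K_n$ is replaced by either $T^n$ or $I^n\cap W_t$ (Example 3).

**Theorem B (classification).**

1. *The sequences $(e_n)_{n\ge0}$ of nonreal fields are exactly the sequences of non-negative integers with $e_0\ge1$ and all differences $e_n-e_{n+1}$ in $\{0,1\}$.*
2. *The sequences $(e_n)_{n\ge1}$ of real fields of finite height are exactly the sequences of non-negative integers with all differences $e_n-e_{n+1}$ in $\{0,1\}$. For real fields of infinite height, $A_t(F)=0$.*
3. *Consequently, the nonzero ideals occurring in Theorem A are exactly those given by a recursion*
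$$d_n=(d_{n-1}-v(n)-\varepsilon_n)_+,\qquad \varepsilon_n\in\{0,1\}\text{ arbitrary}.$$
*It starts from $d_0=r$ for nonreal fields of level $2^{r-1}$, and from $d_0=\infty$, $d_1=r$ for real fields of height $2^r$.*

The theorem of [DW] concerns the single case in which all $\varepsilon_n$ are zero. Even there we improve it: its conclusion holds if and only if $2^{r-1}T^kI^{k-1}\neq0$, given $2^rW_t=0$. For real fields and every $r\geq 2$, this condition is strictly weaker than that of [DW] (Section 6).

Theorem A comes from a more general criterion. Put $q_{n,c}(X)=\prod_{i=0}^{n-1}(X-ci)$. For a multi-index $\alpha$, put $\alpha!=\prod\alpha_i!$ and $|\alpha|=\sum\alpha_i$.

**Theorem C.** *Let $m\ge1$, let $J\subseteq W$ be an ideal generated by $m$-fold Pfister forms, and put*
$$K_n(J)=J^{\lceil n/2\rceil}\,(J+2^{m-1}I)^{\lfloor n/2\rfloor}.$$
*Write $f\in W[X_1,\dots,X_\ell]$ uniquely as $f=\sum_\alpha b_\alpha\prod_i q_{\alpha_i,2^m}(X_i)$ with $b_\alpha\in W$. Then $f$ vanishes on $J\times\dots\times J$ if and only if*
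$$\alpha!\,b_\alpha\,K_{\alpha_1}(J)\cdots K_{\alpha_\ell}(J)=0\quad\text{for all }\alpha.$$

For example, this applies to $J=I^m$, where $K_n(J)=I^{mn}$. It also yields all integer polynomial identities of the Witt ring.

**Corollary D.** *Let $F$ be nonreal. The ideal of polynomials in $\mathbb Z[X_1,\dots,X_\ell]$ vanishing identically on $W$ is generated by*
$$2^{(e_{|\alpha|}-v(\alpha!))_+}\prod_{i=1}^{\ell}(X_i)_{2\alpha_i}\qquad(\alpha\in\mathbb Z_{\ge0}^\ell).$$

**Sources of ideas.** Describing null polynomials by falling factorials is classical, going back to Kempner [K] for $\mathbb Z/n$. The polynomials $q_n$ and the inclusion $q_n(I)\subseteq2^{v(n!)}I^n$ appear in the last remark of [DW]. Theorem B uses Merkurjev's towers of function fields. Controlling such a tower through an auxiliary nonreal extension is sketched in [DW] for one form, and I recall this approach from Hoffmann's work on Pythagoras numbers [H]. Here we control a family of forms and levels simultaneously.

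## 2. Standard facts

Write $\langle\!\langle a\rangle\!\rangle=\langle1,-a\rangle$ and $\langle\!\langle a_1,\dots,a_n\rangle\!\rangle=\prod_i\langle\!\langle a_i\rangle\!\rangle$. This sign convention is opposite to that of [DW].

The forms $\langle\!\langle a\rangle\!\rangle$ generate $I$ additively, and together with $1$ they generate $W$ additively. We have $2=\langle\!\langle-1\rangle\!\rangle$ and $\langle\!\langle a\rangle\!\rangle^2=2\langle\!\langle a\rangle\!\rangle$. Hence $\pi^2=2^m\pi$ for every $m$-fold Pfister form $\pi$.

We use the following classical results; see [La] and [EKM].

**(F1)** (Pfister.) $W$ has no odd torsion. If $F$ is nonreal, its level is a power of two, say $2^{r-1}$, and $1\in W$ has order $2^r$. Every power of two is the level of a field of characteristic zero. If $F$ is real, then $W_t\subseteq I$.

**(F2)** (Pfister.) $T$ is generated *as an ideal* by the forms $\langle\!\langle w\rangle\!\rangle$ with $w$ a nonzero sum of squares.

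**(F3)** Purely transcendental extensions induce injections of Witt rings. By Springer's theorem, $W(F((t)))$ is a free $W(F)$-module with basis $1,\langle\!\langle t\rangle\!\rangle$. In particular, if $\rho\ne0$ in $W(F)$, then $\rho\langle\!\langle t\rangle\!\rangle\ne0$ in $W(F(t))$.

**(F4)** Let $\psi$ be a Pfister form of dimension at least 4 over $L$, and let $L(\psi)$ be the function field of its quadric.

- The form $\psi$ is hyperbolic over $L(\psi)$.
- For any extension $E/L$, we have $L(\psi)\subseteq E(\psi)$.
- If $\psi$ is hyperbolic over $L$, then $L(\psi)/L$ is purely transcendental.
- If $\varphi\neq0$ in $W(L)$ and $\dim\varphi<\dim\psi$, then $\varphi\ne0$ in $W(L(\psi))$. This follows from the Cassels–Pfister subform theorem.

## 3. Proof of Theorem C

For a positive integer $c$, define an operator on $\mathbb Z[X]$ by
$$D_cf=\frac{f(X+c)-f(X)}{c}.$$
For any commutative ring $R$, extend it $R$-linearly to $R[X]$. These operators commute with each other and lower degrees.

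**Lemma 1.** *Let $M\subseteq R$ be the additive group generated by elements $x_\lambda$ satisfying $x_\lambda^2=c_\lambda x_\lambda$, where the $c_\lambda$ are positive integers. Then $f\in R[X]$ vanishes on $M$ if and only if*
$$x_{\lambda_1}\cdots x_{\lambda_p}\,\big(D_{c_{\lambda_1}}\cdots D_{c_{\lambda_p}}f\big)(0)=0\tag{1}$$
*for all $p\ge0$ and all $\lambda_1,\dots,\lambda_p$, with repetitions allowed.*

*Proof.* Let $\tau_xf=f(X+x)$. If $x^2=cx$, then $x^i=c^{i-1}x$ for $i\ge1$. The binomial theorem therefore gives
$$\tau_x=1+xD_c.$$

If $f$ vanishes on $M$, then so does $\prod_i(\tau_{x_{\lambda_i}}-1)f$. Evaluating at $0$ gives (1).

Conversely, we have $\tau_{-x}=\tau_x^{-1}=\sum_{i\ge0}(-xD_c)^i$, and this sum is finite on polynomials of bounded degree. So for $\phi\in M$, the polynomial $\tau_\phi f$ is an integer linear combination of polynomials $\prod_i(x_{\lambda_i}D_{c_{\lambda_i}})f$. If (1) holds, then $f(\phi)=(\tau_\phi f)(0)=0$. ∎

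*Proof of Theorem C.* First let $\ell=1$. Put $c=2^m$, $h=2^{m-1}$ and $D=D_c$. On $\mathbb Z[X]$, and hence on $W[X]$, we have
$$Dq_{n,c}=n\,q_{n-1,c},\qquad D_{2c}=D(1+hD).$$
The first identity follows from $q_{n,c}(X+c)=(X+c)q_{n-1,c}(X)$. The second follows from $1+2cD_{2c}=(1+cD)^2$ on $\mathbb Z[X]$. For $f=\sum b_nq_{n,c}$, the first identity gives
$$u_n:=(D^nf)(0)=n!\,b_n.$$

Let $\Pi$ be a set of $m$-fold Pfister forms generating the ideal $J$. As an additive group, $J$ is generated by two kinds of elements:

- the forms $x=\pi\in\Pi$, which satisfy $x^2=cx$;
- the forms $x=\pi\langle\!\langle a\rangle\!\rangle$ with $\pi\in\Pi$ and $a\in F^\times$, which satisfy $x^2=2cx$.

Consider the products of $p$ generators of which $j$ are of the second kind. These are the forms $\pi_1\cdots\pi_p\langle\!\langle a_1,\dots,a_j\rangle\!\rangle$, and they generate the ideal $J^pI^j$. The corresponding operator in (1) is
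$$D^{p-j}D_{2c}^{\,j}=D^p(1+hD)^j.$$
By Lemma 1, $f$ vanishes on $J$ if and only if
$$\Big(\sum_{i=0}^j\binom ji h^iu_{p+i}\Big)J^pI^j=0\qquad(0\le j\le p).\tag{2}$$

We claim that this system is equivalent to
$$h^ju_{p+j}\,J^pI^j=0\qquad(0\le j\le p).\tag{3}$$
Fix $p$ and suppose (3) holds for all indices $i<j$. Since $J^pI^j\subseteq J^pI^i$, each term with $i<j$ in (2) annihilates $J^pI^j$. So the conditions (2) and (3) for the index $j$ coincide. Induction on $j$ proves the claim.

Collect the conditions (3) with $p+j=n$. Together they say that $u_n$ annihilates
$$\sum_{j=0}^{\lfloor n/2\rfloor}J^{n-j}(hI)^j=J^{\lceil n/2\rceil}(J+hI)^{\lfloor n/2\rfloor}=K_n(J).$$
This proves the case $\ell=1$.

For $\ell>1$, write $f=\sum_nf_n(X_1,\dots,X_{\ell-1})\,q_{n,c}(X_\ell)$. By the one-variable case, $f$ vanishes on all $\ell$-tuples from $J$ if and only if, for every $n$ and every $\kappa\in K_n(J)$, the polynomial $n!\,\kappa f_n$ vanishes on all $(\ell-1)$-tuples from $J$. Induction on $\ell$ finishes the proof. ∎

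## 4. Proofs of Theorem A and Corollary D

**Theorem A(1).** By (F2), Theorem C applies to $J=T$ with $m=1$. Since $T+I=I$, we have $K_n(T)=K_n$.

The $q_n$ form a $\mathbb Z$-basis of $\mathbb Z[X]$. By (F1), the annihilator of $K_n$ in $\mathbb Z$ is $2^{e_n}\mathbb Z$. Thus $\sum b_nq_n\in A_t(F)$ if and only if $n!\,b_n\in2^{e_n}\mathbb Z$ for all $n$. This is equivalent to $b_n\in2^{d_n}\mathbb Z$ for all $n$. ∎

**Corollary D.** Put $d_\alpha=(e_{|\alpha|}-v(\alpha!))_+$. For $\eta\in\{0,1\}^\ell$, let $B_\eta$ be the ideal of integer polynomials vanishing on $(\eta_1+I)\times\dots\times(\eta_\ell+I)$. The ideal to be determined is $B=\bigcap_\eta B_\eta$.

By Theorem C for $J=I$ and a translation, $B_\eta$ is generated by the polynomials
$$2^{d_\alpha}\prod_iq_{\alpha_i}(X_i-\eta_i).$$
Let $C$ be the ideal generated by the polynomials in the corollary. Since
$$(X)_{2n}=q_n(X)\,q_n(X-1),\tag{4}$$
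we have $C\subseteq B$. It suffices to prove equality after localizing at each maximal ideal $\mathfrak m$. This is clear if $C\not\subseteq\mathfrak m$.

Suppose $C\subseteq\mathfrak m$. The ideal $C$ contains $2^{e_0}$, and it contains each $(X_i)_{2n}$ for large $n$. Therefore
$$\mathfrak m=(2,X_1-\eta_1,\dots,X_\ell-\eta_\ell)$$
for some $\eta\in\{0,1\}^\ell$. By (4), the quotient $(X_i)_{2\alpha_i}/q_{\alpha_i}(X_i-\eta_i)$ is a polynomial with odd value at $\eta_i$. It is therefore a unit at $\mathfrak m$. Hence
$$C_{\mathfrak m}=(B_\eta)_{\mathfrak m}\supseteq B_{\mathfrak m}\supseteq C_{\mathfrak m},\tag{5}$$
and $B=C$. ∎

**Theorem A(2).** By Corollary D, $A(F)$ is generated by the $2^{d_n}(X)_{2n}$ for $n\ge0$. The group displayed in A(2) contains these generators and lies in the ideal they generate. It is itself an ideal, because $X\cdot(X)_n=(X)_{n+1}+n(X)_n$ and $(d_n)$ is non-increasing. So it equals $A(F)$. ∎

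**Theorem A(3).** If $n\notin\mathcal N$, then $d_n=d_{n-1}$. So $2^{d_n}q_n$ is zero or a multiple of $2^{d_{n-1}}q_{n-1}$. The same reasoning applies to $2^{d_n}(X)_{2n}$. Hence the stated sets generate.

For minimality, let $\mathfrak m=(2,X)$. From A(1) and $Xq_n=q_{n+1}+2nq_n$ we obtain
$$\mathfrak mA_t(F)=\bigoplus_{n\ge0}\mathbb Z\cdot2^{\min(d_n+1,\ d_{n-1})}q_n.$$
Thus $A_t(F)/\mathfrak mA_t(F)$ has dimension $|\mathcal N|$ over $\mathbb Z[X]/\mathfrak m=\mathbb F_2$. So $A_t(F)$ needs at least $|\mathcal N|$ generators.

For nonreal $F$, equation (5) with $\ell=1$ and $\eta=0$ gives $A(F)_{\mathfrak m}=A_t(F)_{\mathfrak m}$. Hence $A(F)/\mathfrak mA(F)$ also has dimension $|\mathcal N|$. ∎

## 5. Proof of Theorem B

Put $n_0=0$ in the nonreal case and $n_0=1$ in the real case.

### Necessity

By (F2) and $2\langle\!\langle w\rangle\!\rangle=\langle\!\langle w\rangle\!\rangle^2$, we have $2T\subseteq T^2$. For $n\ge1$, the product defining $K_n$ has a factor $T$, so $2K_n\subseteq TK_n\subseteq K_{n+1}$. In the nonreal case we also have $2K_0\subseteq I=K_1$. Thus
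$$2K_n\subseteq K_{n+1}\subseteq K_n\qquad(n\ge n_0).$$
This gives $e_{n+1}\le e_n\le e_{n+1}+1$ for $n\ge n_0$.

In particular, if $F$ is real and $e_1=\infty$, then every $e_n$ is infinite, and $A_t(F)=0$ by Theorem A.

### Existence

Let $(g_n)_{n\ge n_0}$ be a sequence as in B(1) or B(2). The conditions say that
$$g_n\text{ is non-increasing},\qquad g_n+n\text{ is non-decreasing}.\tag{6}$$
We construct a field of the required type with $e_n=g_n$ for all $n\geq n_0$.

**Small cases.** In the real case with $g_1=0$, take $\mathbb R$.

For nonreal $F$ and $n\ge1$, (F3) gives $I(F((t)))^n=I(F)^n\oplus\langle\!\langle t\rangle\!\rangle I(F)^{n-1}$. Therefore
$$e_0(F((t)))=e_0(F),\qquad e_n(F((t)))=e_{n-1}(F).$$
So $\mathbb C$ and its iterated Laurent series fields realize all sequences $(1,\dots,1,0,0,\dots)$. By (F3), $\mathbb C(t_1,t_2,\dots)$ realizes $(1,1,\dots)$. This settles the nonreal case with $g_0=1$.

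We may now assume $g_{n_0}+n_0\ge2$.

**Set-up.** Let $S=\{n\ge n_0:g_n\ge1\}$ and $N=2^{g_{n_0}}$. With independent variables $x_{ij}$, put
$$L_0=\mathbb Q(x_{ij}:i\ge1,\ 1\le j\le N),\qquad w_i=\sum_{j=1}^Nx_{ij}^2.$$
For $n\in S$, let
$$\varphi_n=2^{g_n-1}\langle\!\langle w_1,\dots,w_n\rangle\!\rangle.$$
Here integer multiples denote orthogonal sums, so $\varphi_n$ is a Pfister form of dimension $2^{g_n+n-1}$.

A *good system* consists of a field $L\supseteq L_0$, required to be real in the real case, and extensions $E_n\supseteq L$ for $n\in S$ such that
$$2^{g_n}=0\quad\text{and}\quad\varphi_n\ne0\qquad\text{in }W(E_n).$$

A form over $L$ is *admissible* if it has the shape
$$\psi=2^{g_p}\langle\!\langle a_1,\dots,a_p\rangle\!\rangle,\qquad p\ge n_0,\quad a_i\in L^\times,$$
where in the real case $a_1$ must be a sum of squares in $L$. Such a form is a Pfister form of dimension $2^{g_p+p}\ge4$.

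**Step 1: $L_0$ belongs to a good system.** The field $L_0$ is real. For $n\in S$, choose a field $P_n$ of characteristic zero and level $2^{g_n-1}$, and put $E_n=P_n(x_{ij})\supseteq L_0$. Then $2^{g_n}=0$ in $W(E_n)$.

Since $N>2^{g_n-1}$, the sum of $N$ squares is isotropic over $P_n$. After a $P_n$-linear change of variables in the $i$-th block, we can write
$$w_i=y_{i1}y_{i2}+Q(y_{i3},\dots,y_{iN})$$
for a quadratic form $Q$. We may then replace the variable $y_{i1}$ by $w_i$. So $E_n$ is a rational function field over $P_n$ in a set of independent variables that includes all the $w_i$.

Since $2^{g_n-1}\ne0$ in $W(P_n)$, repeated use of (F3) gives $\varphi_n\ne0$ in $W(E_n)$.

**Step 2: if $(L,(E_n))$ is good and $\psi$ is admissible over $L$, then $(L(\psi),(E_n(\psi)))$ is good.** Let $p$ be the index in the definition of $\psi$, and fix $n\in S$.

- If $p\le n$, then $g_p\ge g_n$, so $\psi$ is hyperbolic over $E_n$. Hence $E_n(\psi)/E_n$ is purely transcendental, and $\varphi_n$ stays nonzero.
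- If $p>n$, then $g_p+p\ge g_n+n$ by (6). Hence $\dim\psi>\dim\varphi_n$, and $\varphi_n$ stays nonzero by (F4).

In the real case, let $R$ be a real closure of $L$. Then $a_1$ is a square in $R$, so $\psi$ is hyperbolic over $R$. Thus $R(\psi)$ is purely transcendental over $R$, and its subfield $L(\psi)$ is real.

**Step 3: the tower.** The componentwise union of a chain of good systems is good. Indeed, hyperbolicity of a form, or a representation of $-1$ as a sum of squares, involves only finitely many field elements.

Given a good system with base field $L_i$, well-order the admissible forms over $L_i$. Apply Step 2 to them successively, taking unions at limit ordinals. This produces a good system whose base field $L_{i+1}$ makes all these forms hyperbolic.

Starting from Step 1, put $F=\bigcup_{i\geq0}L_i$. Then $F$ belongs to a good system, so $\varphi_n\ne0$ in $W(F)$ for all $n\in S$. Every admissible form over $F$ is already defined and admissible over some $L_i$, and so is hyperbolic over $F$.

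**Step 4: the exponents of $F$.** In the nonreal case, the admissible form with $p=0$ gives $2^{g_0}=0$ in $W(F)$, so $F$ is indeed nonreal. The other admissible forms give $2^{g_p}I^p=0$.

In the real case, $F$ is real, and (F2) gives $2^{g_p}TI^{p-1}=0$ for $p\ge1$. Moreover $K_p\subseteq TI^{p-1}$.

In both cases, therefore, $e_p\le g_p$ for all $p\ge n_0$. This is an equality when $g_p=0$. For $n\in S$ we have
$$0\ne\varphi_n\in2^{g_n-1}T^n\subseteq2^{g_n-1}K_n,\tag{7}$$
so $e_n=g_n$ as well. This proves B(1) and B(2).

### The list of ideals

Given a field with $e_{n_0}$ finite, put $\varepsilon_n=e_{n-1}-e_n$ for $n>n_0$. The recursion in B(3) follows from $v(n!)=v((n-1)!)+v(n)$ and the identity $(x-y)_+=(x_+-y)_+$ for $y\ge0$.

Conversely, given $r$ and any $\varepsilon_n\in\{0,1\}$, the sequence
$$e_n=\Big(r-\sum_{n_0<i\le n}\varepsilon_i\Big)_+$$
is realized by B(1) or B(2). By the same identity, its associated sequence $(d_n)$ satisfies the given recursion. ∎

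## 6. The exact range of De Wannemacker's formula

**Corollary E.** *Let $r\ge1$ and $k=k(r)$, and suppose $2^rT=0$. Then*
$$A_t(F)\cap X\mathbb Z[X]=M_r\iff2^{r-1}T^kI^{k-1}\ne0.$$
*For every $r\ge2$, there is a real field of height $2^r$ satisfying these equivalent conditions although $2^{r-1}T^{2k-1}=0$.*

For nonreal fields the condition agrees with that of [DW], where a proof of its necessity is sketched.

*Proof.* Put $\delta_n=(r-v(n!))_+$. Since $v((2i+1)!)=v((2i)!)$, we have $M_r=\bigoplus_{n\ge1}\mathbb Z\cdot2^{\delta_n}X^n$. We claim that
$$M_r=\bigoplus_{n\ge1}\mathbb Z\cdot2^{\delta_n}q_n.\tag{8}$$

By Taylor's formula,
$$D_2=\sum_{i\ge1}\frac{2^{i-1}}{i!}\Big(\frac d{dX}\Big)^i.$$
Its coefficients are 2-adic integers, because $v(i!)\le i-1$. Hence $(D_2^nX^p)(0)$ is divisible by $2^{v(p!)}$ for all $n$ and $p$. (This is the Stirling number estimate of [DW] in another form.)

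So if $p\ge1$ and $2^{\delta_p}X^p=\sum b_nq_n$, then $b_0=0$ and $2^r\mid n!\,b_n$ for all $n$. This proves the inclusion $\subseteq$ in (8). For the reverse inclusion, note that the leading term of any nonzero element of the right side lies in $M_r$. Subtract it and use induction on the degree.

By (8) and Theorem A, $A_t(F)\cap X\mathbb Z[X]=M_r$ if and only if $d_n=\delta_n$ for all $n\ge1$. Now $r\ge e_1\ge e_2\ge\cdots$, and $\delta_n>0$ exactly when $n\le2k-1$. So the condition is $e_{2k-1}=r$. Since $K_{2k-1}=T^kI^{k-1}$, this proves the equivalence.

Now let $r\ge2$, so that $k\ge2$. Use Section 5 to construct a real field $F_0$ with $e_1=\dots=e_k=r$ and $e_n=r-1$ for $n>k$. By (7) and the inclusion $T^{k+1}\subseteq K_{k+1}$,
$$2^{r-1}T(F_0)^k\ne0,\qquad 2^{r-1}T(F_0)^{k+1}=0.$$
Put $F=F_0((t_1))\cdots((t_{k-1}))$. By (F3), $T(F)=T(F_0)W(F)$. Hence $F$ has height $2^r$, and $2^{r-1}T(F)^{2k-1}=0$ because $2k-1\geq k+1$. On the other hand, (F3) gives
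$$0\neq 2^{r-1}T(F_0)^k\langle\!\langle t_1,\dots,t_{k-1}\rangle\!\rangle\subseteq 2^{r-1}T(F)^kI(F)^{k-1}.\qquad∎$$

## 7. Examples

**Example 1: small levels.** Enumerating the recursion in Theorem B gives exactly $2,4,7,10$ ideals $A(F)$ for the levels $1,2,4,8$ respectively. The theorem of [DW] gives one for each level. For level 2 the complete list is:

| $(d_0,d_1,\dots)$ | $A(F)$ | Realized by |
|---|---|---|
| $2,1,0,\dots$ | $(4,\ 2(X)_2,\ (X)_4)$ | $\mathbb F_3$ |
| $2,2,0,\dots$ | $(4,\ (X)_4)$ | $\mathbb F_3((t_1))$ |
| $2,2,1,0,\dots$ | $(4,\ 2(X)_4,\ (X)_6)$ | $\mathbb F_3((t_1))((t_2))$ |
| $2,2,1,1,0,\dots$ | $(4,\ 2(X)_4,\ (X)_8)$ | $\mathbb F_3((t_1))((t_2))((t_3))$ |

**Example 2: the rationals.** By the Hasse–Minkowski theorem, $I(\mathbb Q)^3$ is torsion-free, so $e_3=0$. Since 3 is not a sum of two rational squares, $2\langle\!\langle3\rangle\!\rangle\ne0$, so $e_1\geq2$. Theorem B forces $(e_1,e_2,e_3)=(2,1,0)$. Hence
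$$A_t(\mathbb Q)=(4X,\ X^2-2X).$$
Unlike $M_r$, this ideal is not generated by integer multiples of monomials, since it does not contain $2X$.

**Example 3: the mixed powers are needed.** Let $F=\mathbb Q((t_1))((t_2))$. Then $T=T(\mathbb Q)W(F)$, so $4T=0$ and $2T^2=0$. The form $\langle\!\langle3,t_1\rangle\!\rangle\in K_2$ has order 4. Hence $(e_1,e_2,e_3)=(2,2,1)$, and
$$A_t(F)=(4q_1,\ 2q_2,\ q_3)=(4X,\ 2X^2,\ X^3).$$
Using $T^n$ in place of $K_n$ would wrongly put $q_2$ in $A_t(F)$. Using $I^n\cap W_t$ would wrongly exclude $q_3$, because $\langle\!\langle3,t_1,t_2\rangle\!\rangle$ has order 4.
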